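\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\dH}{\mathrm{d}_{\mathrm H}}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title[A sofic approximation disjoint from all actions]
{A sofic approximation of $\mathbb F_2\times\mathbb F_2$ which is disjoint from all actions}
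\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a sofic approximation $(X_n,\sigma_n)$ of $\mathbb F_2\times\mathbb F_2$ whose tensor products with all unitary representations have a uniform spectral gap. Consequently, it shares no non-trivial quotient with any sequence of homomorphisms. Its generators commute up to an error $O(1/\log|X_n|)$, and this rate is optimal. As an application, the full C$^*$-algebra of any group with two commuting non-amenable subgroups fails the local lifting property.
\end{abstract}

\maketitle

\section{Introduction}

For two maps $\theta,\theta'$ defined on a finite set $X$, let $\dH(\theta,\theta')$ be the proportion of points of $X$ at which they differ. An {\it asymptotic homomorphism} of a countable group $\Gamma$ is a sequence of maps $\sigma_n:\Gamma\rightarrow\Sym(X_n)$, with $X_n$ finite, such that $\dH(\sigma_n(gh),\sigma_n(g)\sigma_n(h))\rightarrow 0$ for all $g,h\in\Gamma$. It is a {\it sofic approximation} if also $\dH(\sigma_n(g),\mathrm{Id})\rightarrow 1$ for all $g\neq e$. The obvious examples consist of homomorphisms. This paper concerns how far from these a sofic approximation of a product of free groups can be. We compare approximations by means of the following notion (see \cite[Remark 1.4]{Io20}).

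\begin{definition}
Let $\sigma_n:\Gamma\rightarrow\Sym(X_n)$ and $\tau_n:\Gamma\rightarrow\Sym(Y_n)$ be asymptotic homomorphisms. Then $(\sigma_n)$ is {\it essentially a branched covering} of $(\tau_n)$ if there are surjections $\theta_n:X_n\rightarrow Y_n$, each with fibers of constant size, such that $\dH(\theta_n\circ\sigma_n(g),\tau_n(g)\circ\theta_n)\rightarrow 0$ for all $g\in\Gamma$.
\end{definition}

In 2011, Bowen asked whether every sofic approximation of $\mathbb F_2\times\mathbb F_2$ is essentially a branched covering of a sofic approximation by homomorphisms. Building on \cite{Io19}, Ioana \cite{Io20} gave a negative answer. For $m,k\geq 2$, he found a sofic approximation $(\sigma_n)$ of $\mathbb F_m\times\mathbb F_k$ which has no asymptotically equivariant maps $\theta_n$ to genuine finite actions such that $\dH(\theta_n\circ\sigma_n(g),\theta_n)\rightarrow 1$ for all $g\neq e$. This last condition cannot be dropped for his example, which does cover non-trivial genuine actions.

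The opposite relation, being covered by genuine actions, is tied to Kirchberg's local lifting property (LLP). Answering a question of Ozawa \cite{Oz04}, Roydor \cite{Ro26}, Ioana \cite{Io26} and Ma \cite{Ma26} recently proved that $C^*(\mathbb F_2\times\mathbb F_2)$ fails the LLP. In \cite{Io26} this is derived from approximate representations which stay away from all unital completely positive (u.c.p.) maps in the normalized Hilbert--Schmidt norm. That property survives tensoring with a genuine finite dimensional representation, so it cannot rule out genuine quotients.

Our main result rules out covers and quotients at once, through a single spectral inequality, and determines the best rate at which this can happen. We identify a permutation of $X$ with the associated unitary on $\ell^2(X)$, and write $\ell^2_0(X)$ for the orthogonal complement of the constant functions.

\begin{theorem}\label{main}
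Let $\Gamma=\mathbb F_m\times\mathbb F_k$, where $m,k\geq 2$. Let $a_1,\dots,a_m$ and $b_1,\dots,b_k$ be free generators of the two factors, and let $S$ be the set of all of them. Then there are a sofic approximation $\sigma_n:\Gamma\rightarrow\Sym(X_n)$ and constants $\kappa,M>0$ such that the following hold for every $n$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item For every unitary representation $\pi:\Gamma\rightarrow\mathrm U(\cH)$ and every $\xi\in\ell^2_0(X_n)\otimes\cH$,
$$\max_{s\in S}\|(\sigma_n(s)\otimes\pi(s))\xi-\xi\|\geq\kappa\|\xi\|.$$
\item $\max_{i,j}\dH(\sigma_n(a_i)\sigma_n(b_j),\sigma_n(b_j)\sigma_n(a_i))\leq M/\log|X_n|$.
\end{enumerate}
The rate in \emph{(b)} is optimal. For any maps $\sigma_n$ satisfying \emph{(a)} with $|X_n|\geq 2$, the maximum in \emph{(b)} is at least $c/\log|X_n|$, where $c=2^{-12}(m+1)^{-2}\kappa^8$.
\end{theorem}

The restriction $m,k\geq 2$ is necessary (see Remark \ref{rank}). For branched coverings, the theorem has the following consequences.

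\begin{corollary}\label{cor}
Let $(\sigma_n)$ and $\kappa$ be as in Theorem \ref{main}. For a map $\theta:X_n\rightarrow Y$, put $\mathrm{f}(\theta)=\max_{y\in Y}|\theta^{-1}(\{y\})|/|X_n|$.
\begin{enumerate}[label=\emph{(\arabic*)}]
\item For every homomorphism $\tau:\Gamma\rightarrow\Sym(Y)$ and every map $\theta:X_n\rightarrow Y$,
$$1-\mathrm f(\theta)\leq 2\kappa^{-2}\max_{s\in S}\dH(\theta\circ\sigma_n(s),\tau(s)\circ\theta).$$
\item For every $\varepsilon>0$ there is a finite set $F\subset\Gamma$ such that, for all large $n$ and all $\tau,\theta$ as in \emph{(1)}, we have $\max_{g\in F}\dH(\theta\circ\sigma_n(g),\tau(g)\circ\theta)\geq 1-\mathrm f(\theta)-\varepsilon$.
\item For every probability measure preserving action $\Gamma\curvearrowright(Y,\mu)$ and every measurable map $\theta:Y\rightarrow X_n$, we have $\max_{s\in S}\mu(\{y\mid\theta(sy)\neq\sigma_n(s)\theta(y)\})\geq\kappa^2/4$.
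\item If $(\sigma_n)$ and a sequence of homomorphisms are both essentially branched coverings of the same asymptotic homomorphism $\Gamma\rightarrow\Sym(Z_n)$, then $|Z_n|=1$ for all large $n$.
\end{enumerate}
\end{corollary}

By (1), asymptotically equivariant maps $\theta_n$ from $X_n$ to genuine actions are constant off a set of vanishing proportion. Hence $\dH(\theta_n\circ\sigma_n(g),\theta_n)\rightarrow 0$ for {\it every} $g\in\Gamma$, which strengthens the main theorem of \cite{Io20}. By (2), maps with small fibers miss equivariance by the largest possible amount. By (3), $(\sigma_n)$ is not covered by any genuine action, finite or not.

Theorem \ref{main} also yields an extension of the result of \cite{Ro26,Io26,Ma26}.

\begin{theorem}\label{llp}
If a discrete group $\Gamma$ has two commuting non-amenable subgroups, then $C^*(\Gamma)$ fails the LLP. In particular, $C^*(\Gamma_1\times\Gamma_2)$ has the LLP if and only if both $C^*(\Gamma_1)$ and $C^*(\Gamma_2)$ have it and one of the two groups is amenable.
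\end{theorem}

For groups containing $\mathbb F_2\times\mathbb F_2$, the failure of the LLP follows from the papers just cited. Theorem \ref{llp} requires no free subgroups; it applies, for instance, to the square of any non-amenable torsion group.

We do not decide whether $\mathbb F_2\times\mathbb F_2$ is stable in finite actions in the sense of Gohla and Thom \cite{GT24} (see \cite{FFW26} for groups which are, and \cite{Pi26} for a residually finite group which is not). That notion involves only partitions of $X_n$ into boundedly many pieces, whereas Corollary \ref{cor}(3) involves the partition into points.

\subsection*{Comments on the proof of Theorem \ref{main}}
Write $\Gamma=\Sigma\times\Lambda$. From \cite{Io19,Io20} we borrow the following model. The group $\Lambda$ acts on a finite group $G$ by right translations, with an almost invariant set $T$. The group $\Sigma$ acts by expanding left translations, and by left translations applied only on $T$. As in \cite{Io20}, which relies on \cite{ALW01}, the set $T$ comes from a wreath product. The argument then has three parts.
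\begin{enumerate}
\item In Section \ref{2}, we convert an almost invariant vector of $\ell^2(G)\otimes\cH$ into a kernel on $G\times G$ which is almost invariant under the diagonal action of $\Sigma$, with $\pi(\Sigma)$ eliminated. The tool is the Powers--St{\o}rmer inequality in Haagerup's standard form. The standard form also figures in \cite{Ma26}, and we claim no priority for its use in this subject.
\item In Section \ref{3}, expansion turns the kernel into a convolution kernel, hence into an almost $\Lambda$-invariant probability measure on $G$. If the vector lies in $\ell^2_0(G)\otimes\cH$, this measure must live on elements which nearly preserve $T$. We choose $T$ so that there is no such measure. Taking $G$ to be a general linear group over the field with two elements is what gives the rate in (b).
\item In Section \ref{4}, we reduce the number of generators and make the approximation asymptotically free. The usual devices, induction and products with finite quotients, create genuine quotients, which we destroy by using $T$ once more. The optimality of the rate follows from an entropy increment argument, modeled on the entropy criterion for random walks \cite{KV83}.
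\end{enumerate}
Section \ref{5} derives Theorem \ref{llp}, with the help of a theorem of Gaboriau and Lyons \cite{GL09}.

\section{Expansion and almost invariant vectors}\label{2}

A tuple $(g_1,\dots,g_L)$ in a finite group $G$ is called {\it $C$-Kazhdan} if
\begin{equation}\label{kaz}
\|\xi-P\xi\|\leq C\max_i\|\pi(g_i)\xi-\xi\|
\end{equation}
for every unitary representation $\pi$ of $G$ and every vector $\xi$, where $P$ is the projection onto the invariant vectors. Since $P$ is the average of the operators $\pi(g)$, we always have
\begin{equation}\label{kaz2}
\|\xi-P\xi\|\leq\max_{g\in G}\|\pi(g)\xi-\xi\|\leq 2\|\xi-P\xi\|.
\end{equation}
For tuples of bounded length, being uniformly Kazhdan is equivalent to the Cayley graphs being expanders. We use two known families. Here $F_p$ denotes the field with $p$ elements.

\begin{theorem}\label{exp}
\begin{enumerate}[label=\emph{(\arabic*)}]
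\item \emph{\cite{Ka07,KLN06}} There are $L_0$ and $C_0$ such that $\GL_D(F_2)=\SL_D(F_2)$ has a $C_0$-Kazhdan $L_0$-tuple for every $D\geq 3$.
\item \emph{\cite{BG08}} If two elements of $\SL_2(\mathbb Z)$ generate a free group of rank two, then there is $C_1$ such that their images form a $C_1$-Kazhdan pair in $\SL_2(F_p)$, and hence in $\PSL_2(F_p)$, for every large enough prime $p$.
\end{enumerate}
\end{theorem}

The next lemma is the only place in Sections \ref{2} and \ref{3} where we use that the two factors commute exactly in the representation $\pi$.

\begin{lemma}\label{double}
Let $X$ be a finite set, $\mathcal B\subset\mathbb B(\cH)$ a von Neumann algebra and $\xi\in\ell^2(X)\otimes\cH$ a unit vector. Then there are a representation of $\mathcal B$ on a Hilbert space $\mathcal K$ and a unit vector $\eta\in\ell^2(X)\otimes\ell^2(X)\otimes\mathcal K$ with the following properties.
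\begin{enumerate}[label=\emph{(\arabic*)}]
\item $\|z\eta\|=\|z\xi\|$ for all $z\in\mathbb B(\ell^2(X))\otimes\mathcal B$, where $z$ acts on the first and third tensor factors of $\eta$.
\item $\|(t\otimes t\otimes 1)\eta-\eta\|^2\leq 2\|(t\otimes U)\xi-\xi\|$ for all $t\in\Sym(X)$ and all unitaries $U\in\mathcal B'$.
\end{enumerate}
\end{lemma}

{\it Proof.} Let $\mathcal M=\mathbb B(\ell^2(X))\otimes\mathcal B$. We recall from \cite{Ha75} that the standard form of $\mathcal M$ comes with a conjugation $J$ and a cone $\mathcal P$ with three properties. The cone is preserved by $zJzJ$ for all $z\in\mathcal M$. Every normal state $\omega$ is the vector state of a unique $\eta_\omega\in\mathcal P$. Finally, $\|\eta_\omega-\eta_{\omega'}\|^2\leq\|\omega-\omega'\|$.

If $\mathcal K$ is the standard space of $\mathcal B$, with conjugation $J_{\mathcal B}$, then the standard space of $\mathcal M$ is $\ell^2(X)\otimes\ell^2(X)\otimes\mathcal K$, with $J(\delta_x\otimes\delta_y\otimes\zeta)=\delta_y\otimes\delta_x\otimes J_{\mathcal B}\zeta$. Thus $tJtJ=t\otimes t\otimes 1$ for $t\in\Sym(X)$.

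Let $\omega$ be the vector state of $\xi$ on $\mathcal M$, and put $\eta=\eta_\omega$. This gives (1). The vector $tJtJ\eta\in\mathcal P$ represents the state $\omega'=\omega(t^*\cdot t)$. Since $1\otimes U$ commutes with $\mathcal M$, the state $\omega'$ is also the vector state of $(t\otimes U)\xi$. Therefore $\|\omega'-\omega\|\leq 2\|(t\otimes U)\xi-\xi\|$, and (2) follows.
\hfill$\blacksquare$

\section{Construction of almost commuting permutations}\label{3}

In this section, $\Lambda=\mathbb F_k$ with $k\geq 2$, and $p$ is a large prime with $p\equiv 1\pmod 8$. We omit $p$ from the notation. All constants are independent of $p$.

\subsection{A group theoretic construction}

\begin{notation}\label{not}
Let $I=\mathrm P^1(F_p)$, $V=F_2^I\oplus F_2^I$ and $d=\dim V=2(p+1)$. Put $W=V\oplus F_2^{4d}$ and $G=\GL(W)$. Let $\Omega$ be the set of injective linear maps $F_2^{2d}\rightarrow W$, on which $G$ acts transitively. We fix $o\in\Omega$ and denote its stabilizer by $K$.
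\end{notation}

\begin{lemma}\label{GK}
\begin{enumerate}[label=\emph{(\arabic*)}]
\item There are $L$ and $C$ such that both $G$ and $K$ have $C$-Kazhdan $L$-tuples.
\item Let $Q=|K|^{-1}\sum_{v\in K}v$ and $\overline Q=|G|^{-1}\sum_{g\in G}gQg^{-1}$, acting on $\ell^2(G)$ by left translations. Then the restriction of $\overline Q$ to $\ell^2_0(G)$ has norm at most $2^{1-d}$.
\end{enumerate}
\end{lemma}

{\it Proof.} (1) For $G$ this is Theorem \ref{exp}(1). Let $W_0$ be the image of $o$ and let $W_1$ be a complement, so that $\dim W_0=2d$ and $\dim W_1=3d$. Then $K=\mathrm{Hom}(W_1,W_0)\rtimes\GL(W_1)$. The surjections $W_1\rightarrow W_0$ form a single $\GL(W_1)$-conjugacy class, say of $v_0$. They make up a proportion at least $1-2^{-d}>1/2$ of the additive group $\mathrm{Hom}(W_1,W_0)$, so every element of this group is a sum of two surjections. Hence every element of $K$ has the form $l_1v_0l_2v_0l_3$ with $l_i\in\GL(W_1)$. By \eqref{kaz2}, adjoining $v_0$ to a $C_0$-Kazhdan tuple of $\GL(W_1)$ gives a $(6C_0+2)$-Kazhdan tuple of $K$.

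(2) The element $\overline Q$ is central in $\mathbb C[G]$, so it acts as a scalar in each irreducible representation. If this scalar is non-zero, the representation has a non-zero $K$-fixed vector and thus occurs in $\ell^2(\Omega)$. It therefore suffices to bound $\overline Q$ on $\ell^2_0(\Omega)$.

Call two elements of $\Omega$ transverse if their images intersect trivially. By a union bound over the non-zero vectors of $F_2^{2d}$, a random element is transverse to a given one with probability at least $1-2^{2d}2^{2d-5d}=1-2^{-d}$. The stabilizer of $\omega$ acts transitively on the elements transverse to $\omega$. Now $\overline Q$ is the mean, over $\omega\in\Omega$, of the averaging operator of this stabilizer. Any two given elements are both transverse to $\omega$ with probability at least $1-2^{1-d}$. Hence $\overline Q$ acts on $\ell^2(\Omega)$ by a doubly stochastic matrix with all entries at least $(1-2^{1-d})/|\Omega|$. Such a matrix has norm at most $2^{1-d}$ on $\ell^2_0(\Omega)$.
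\hfill$\blacksquare$

Next we construct a set which is almost invariant under $\Lambda$, although no almost invariant random translate of it stays close to it.

\begin{lemma}\label{E}
There is $\delta_0>0$ such that, for all large $p$, there are a homomorphism $\rho:\Lambda\rightarrow G$ and a set $E\subset\Omega$ with the following properties, where $\partial(g)=|gE\triangle E|/|\Omega|$ for $g\in G$.
\begin{enumerate}[label=\emph{(\arabic*)}]
\item $\frac13\leq\frac{|E|}{|\Omega|}\leq\frac12$, and $\partial(\rho(b_j))\leq\frac1{p(p+1)}$ for $1\leq j\leq k$.
\item For each $h\in\Lambda\setminus\{e\}$, we have $\rho(h)\neq e$ once $p$ is large enough.
\item If $F\in\ell^2(G)$ is a non-negative unit vector with $\|F(\rho(b_j)^{-1}\,\cdot)-F\|\leq\delta_0$ for $j=1,2$, then $\sum_{g\in G}F(g)^2\partial(g)\geq\frac16$.
\end{enumerate}
\end{lemma}

{\it Proof.} The matrices $\gamma_1=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\gamma_2=\gamma_1\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ generate a free group of rank two. We embed $\Lambda$ in $\SL_2(\mathbb Z)$ by $b_j\mapsto\gamma_1^j\gamma_2\gamma_1^{-j}$, and write $\overline h$ for the image of $h\in\Lambda$ in $H=\PSL_2(F_p)$. The eigenvalues of $b_2$ are $3\pm2\sqrt2$, and $2$ is a square modulo $p$. Thus $\overline b_2$ fixes two distinct points $i_0,j_0\in I$.

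The group $H$ acts on $V$ by permuting the coordinates of both summands. For an $I\times I$ matrix $\mu$ over $F_2$, let $[\mu]\in\GL(V)$ be the map $(v_1,v_2)\mapsto(v_1+\mu v_2,v_2)$. Then $B=\{h[\mu]\mid h\in H,\ \mu\in F_2^{I\times I}\}$ is a group, in which the expression $h[\mu]$ is unique. We view $B$ as a subgroup of $G$ acting trivially on $F_2^{4d}$. Let $u=[e_{i_0j_0}]$, where $e_{ij}$ denote the matrix units. Then $u$ commutes with $\overline b_2$. Define
$$\rho(b_1)=\overline b_1u,\qquad\rho(b_j)=\overline b_j\quad(2\leq j\leq k).$$
The image of $\rho(h)$ under the quotient map $B\rightarrow H$ is $\overline h$, which proves (2).

If the composition of $\omega\in\Omega$ with the projection $W\rightarrow V$ is onto, then $\omega$ has trivial stabilizer in $B$. By a union bound over the non-zero functionals on $V$, this happens for a proportion at least $1-2^d2^{-2d}$ of $\Omega$. Choose a set $\Omega_0$ of representatives for the free $B$-orbits, and put
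$$E=\{h[\mu]\omega_0\mid\omega_0\in\Omega_0,\ h\in H,\ \mu_{i_0j_0}=0\}.$$
This set is $H$-invariant and contains half of each free orbit. Since $uh[\mu]=h[\mu+e_{h^{-1}i_0,h^{-1}j_0}]$, applying $u$ to $h[\mu]\omega_0$ changes membership in $E$ exactly when $h$ fixes $i_0$ and $j_0$. As $H$ is $2$-transitive on $I$, we get $\partial(u)\leq\frac{1}{p(p+1)}$. This proves (1).

For (3), note that $\rho(b_2)=\overline b_2$ and $\rho(b_1b_2b_1^{-1})=\overline b_1\overline b_2\overline b_1^{\,-1}$. By Theorem \ref{exp}(2), these two elements form a $C_1$-Kazhdan pair in $H$. Under left translation each of them moves $F$ by at most $3\delta_0$. Hence every element of $H$ moves $F$ by at most $6C_1\delta_0$. It follows that $u=\overline b_1^{\,-1}\rho(b_1)$ moves $F$ by at most $(6C_1+1)\delta_0$, and each $huh^{-1}$ with $h\in H$ by at most $(18C_1+1)\delta_0$. We choose $\delta_0$ so that the last number is $\frac12$.

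Let $\nu=F^2$, a probability measure on $G$. By the Cauchy--Schwarz inequality, $\nu$ is within total variation distance $\frac12$ of its left translate by any $huh^{-1}$. For $\omega=h[\mu]\omega_0\in E$, put $\omega'=huh^{-1}\omega=h[\mu+e_{i_0j_0}]\omega_0$. Then $\nu(\{g\mid\omega\in gE\})-\nu(\{g\mid\omega'\in gE\})\leq\frac12$, that is,
$$\nu(\{g\mid\omega\notin gE\})+\nu(\{g\mid\omega'\in gE\})\geq\tfrac12.$$
The map $\omega\mapsto\omega'$ is an injection of $E$ into $\Omega\setminus E$. Summing over $\omega\in E$ gives $\sum_g\nu(g)|gE\triangle E|\geq|E|/2\geq|\Omega|/6$.
\hfill$\blacksquare$

\subsection{Construction of the permutations}
Let $\Lambda$ act on $G$ by $\beta(h)x=x\rho(h)^{-1}$, and define
$$T=\{x\in G\mid x^{-1}o\in E\}.$$
Then $KT=T$ and $\frac13\leq|T|/|G|\leq\frac12$. Since $x^{-1}o$ is uniformly distributed in $\Omega$ and $|gE|=|E|$, we have
\begin{equation}\label{T}
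\frac{|\{x\in T\mid xg\notin T\}|}{|G|}=\frac{|\{x\notin T\mid xg\in T\}|}{|G|}=\frac{\partial(g)}2,\quad\text{for all $g\in G$.}
\end{equation}
For $v\in K$, define $\widehat v\in\Sym(G)$ by $\widehat v(x)=vx$ if $x\in T$, and $\widehat v(x)=x$ otherwise. The map $v\mapsto\widehat v$ is a homomorphism.

Put $q=2L$. Let $t_1,\dots,t_L\in\Sym(G)$ be the left translations by a $C$-Kazhdan tuple of $G$. Let $t_{L+1},\dots,t_q$ be the permutations $\widehat v$, where $v$ runs through a $C$-Kazhdan tuple of $K$. Each $t_r$ commutes with $\beta(h)$ at every point $x$ such that $x$ and $\beta(h)x$ are both in $T$ or both outside $T$.

\begin{proposition}\label{core}
There is $\kappa_0>0$ such that the following holds for all large $p$. Let $\pi:\Lambda\rightarrow\mathrm U(\cH)$ be a unitary representation, let $U_1,\dots,U_q$ be unitaries commuting with $\pi(\Lambda)$, and let $\xi\in\ell^2_0(G)\otimes\cH$. Then one of the unitaries
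$$t_r\otimes U_r\quad(1\leq r\leq q),\qquad\beta(b_j)\otimes\pi(b_j)\quad(j=1,2)$$
moves $\xi$ by at least $\kappa_0\|\xi\|$.
\end{proposition}

{\it Proof.} Suppose that $\|\xi\|=1$ and that all of these unitaries move $\xi$ by at most $\delta$. Put $\varepsilon=C\sqrt{2\delta}$. We must bound $\delta$ from below, so we may assume that $\varepsilon\leq\frac12$ and $2\delta\leq\delta_0$.

Apply Lemma \ref{double} with $\mathcal B=\pi(\Lambda)''$, and view the resulting vector as a function $\eta:G\times G\rightarrow\mathcal K$. By part (1) of that lemma, $\eta\in\ell^2_0(G)\otimes\ell^2(G)\otimes\mathcal K$, and $\beta(b_j)\otimes1\otimes\pi(b_j)$ moves $\eta$ by at most $\delta$ for $j=1,2$. Let $P_1$ be the projection onto the vectors fixed by all $g\otimes g\otimes1$, where $g\in G$ acts by left translation. Let $P_2$ be the projection onto the vectors fixed by all $\widehat v\otimes\widehat v\otimes1$, with $v\in K$. Part (2) of the lemma and \eqref{kaz} give $\|\eta-P_i\eta\|\leq\varepsilon$ for $i=1,2$.

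Put $\zeta=P_1\eta$. Then $\frac12\leq\|\zeta\|\leq1$, $\zeta\in\ell^2_0(G)\otimes\ell^2(G)\otimes\mathcal K$, and
\begin{equation}\label{P2}
\|\zeta-P_2\zeta\|\leq2\varepsilon.
\end{equation}
Let $D$ be the operator of multiplication by the indicator function of $T\times(G\setminus T)$. We will estimate $\|D\zeta\|$ from both sides.

By invariance, $\zeta(x,y)=|G|^{-1/2}f(x^{-1}y)$ for some $f\in\ell^2(G,\mathcal K)$ with $\|f\|=\|\zeta\|$. Since $P_1$ commutes with $\beta(b_j)\otimes1\otimes\pi(b_j)$, we have
$$\sum_{g\in G}\|\pi(b_j)f(\rho(b_j)^{-1}g)-f(g)\|^2\leq\delta^2,\quad\text{for $j=1,2$.}$$
Thus Lemma \ref{E}(3) applies to $F(g)=\|f(g)\|/\|f\|$. Together with \eqref{T}, it gives
\begin{equation}\label{lower}
\|D\zeta\|^2=\frac12\sum_{g\in G}\|f(g)\|^2\partial(g)\geq\frac{\|f\|^2}{12}\geq\frac1{48}.
\end{equation}

On the other hand, $\widehat v\times\widehat v$ acts on $T\times(G\setminus T)$ by $(x,y)\mapsto(vx,y)$. Hence $DP_2=D(Q\otimes1\otimes1)$, with $Q$ as in Lemma \ref{GK}. Since $\zeta$ is fixed by all $g\otimes g\otimes1$, that lemma yields
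$$\|(Q\otimes1\otimes1)\zeta\|^2=\langle(Q\otimes1\otimes1)\zeta,\zeta\rangle=\langle(\overline Q\otimes1\otimes1)\zeta,\zeta\rangle\leq2^{1-d}.$$
By \eqref{P2}, we get $\|D\zeta\|\leq2\varepsilon+2^{(1-d)/2}$. Comparing with \eqref{lower}, we conclude that $\varepsilon\geq\frac1{20}$ for all large $p$. This bounds $\delta$ from below.
\hfill$\blacksquare$

\section{Proof of the main theorem}\label{4}

Write $\Gamma=\Sigma\times\Lambda$, where $\Sigma=\mathbb F_m$, and keep the notation of Section \ref{3}. The approximation will be indexed by the large primes $p\equiv1\pmod8$.

Fix free generators $v_1,\dots,v_m,w_1,w_2$ of a free subgroup of $\SL_2(\mathbb Z)$ of rank $m+2$. They act on $Y=\SL_2(F_p)$ by left translations. Let $R=\mathbb Z/(q+4)\mathbb Z=\{0,1,\dots,q+3\}$ and
$$X=R\times Y\times G.$$
Put $t_r=\mathrm{Id}_G$ for $r\in\{0,q+1,q+2,q+3\}$. Let $\varphi\in\Sym(R\times Y)$ exchange $(0,y)$ with $(q+3,y)$, send $(q+i,y)$ to $(q+i,w_iy)$ for $i=1,2$, and fix all other points. Define $\alpha_0,\psi\in\Sym(X)$ by
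$$\alpha_0(r,y,x)=(r,v_2y,t_rx),\qquad\psi(r,y,x)=\begin{cases}(\varphi(r,y),x)&\text{if $x\in T$,}\\(r,y,x)&\text{if $x\notin T$.}\end{cases}$$
Let $\alpha:\Sigma\rightarrow\Sym(X)$ be the homomorphism given by
$$\alpha(a_1)(r,y,x)=(r+1,v_1y,x),\qquad\alpha(a_2)=\alpha_0\psi,$$
and $\alpha(a_i)(r,y,x)=(r,v_iy,x)$ for $i\geq3$. Finally, let $\beta(h)$ act on $X$ through the last coordinate, and put $\sigma(g,h)=\alpha(g)\beta(h)$.

\begin{claim}\label{c1}
The maps $\sigma$ form a sofic approximation of $\Gamma$ which satisfies \emph{(b)}.
\end{claim}

{\it Proof of Claim \ref{c1}.} The permutations $\alpha(a_i)$ and $\beta(b_j)$ commute at $(r,y,x)$ unless exactly one of $x$ and $\beta(b_j)x$ lies in $T$. By \eqref{T} and Lemma \ref{E}(1),
$$\dH(\alpha(a_i)\beta(b_j),\beta(b_j)\alpha(a_i))\leq\frac1{p(p+1)}.$$
Since $\alpha$ and $\beta$ are homomorphisms and $\dH$ is bi-invariant, $\sigma$ is an asymptotic homomorphism. As $\log|X|\leq\log(q+4)+3\log p+100(p+1)^2$, we also get (b).

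At each point, $\alpha(a_i)$ multiplies the $Y$-coordinate by $v_i$, except that $\alpha(a_2)$ may use $v_2w_1$ or $v_2w_2$ instead. So, for fixed $g\in\Sigma$, the permutation $\sigma(g,h)$ multiplies the $Y$-coordinate of each point by one of finitely many matrices in $\langle v_1,\dots,v_m,w_1,w_2\rangle$, and this finite list does not depend on $p$. All of these matrices are sent to $g$ by the homomorphism $v_i\mapsto a_i$, $w_i\mapsto e$. If $g\neq e$, they are non-trivial, and remain so modulo every large $p$. Then $\sigma(g,h)$ has no fixed points. If $h\neq e$, then $\sigma(e,h)$ has no fixed points for large $p$, by Lemma \ref{E}(2).
\hfill$\square$

\begin{claim}\label{c2}
The maps $\sigma$ satisfy \emph{(a)} for all large $p$.
\end{claim}

{\it Proof of Claim \ref{c2}.} Let $\pi:\Gamma\rightarrow\mathrm U(\cH)$ be a unitary representation and $\xi\in\ell^2_0(X)\otimes\cH$. Put $\delta=\max_{s\in S}\|(\sigma(s)\otimes\pi(s))\xi-\xi\|$. For two vectors, we write $\zeta\approx\zeta'$ if $\|\zeta-\zeta'\|$ is at most $\delta$ times a constant independent of $p,\pi,\xi$. Our goal is to show that $\xi\approx0$.

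Let $\cH'=\ell^2(Y)\otimes\cH$. The formulas $\pi'(a_i)=v_i\otimes\pi(a_i)$ and $\pi'(b_j)=1\otimes\pi(b_j)$ define a representation of $\Gamma$ on $\cH'$. Write $\xi=(\xi_r)_{r\in R}$, where $\xi_r\in\ell^2(G)\otimes\cH'$. Then
\begin{align*}
(1\otimes\pi'(a_1))\xi_r&\approx\xi_{r+1}&&(r\in R),\\
(t_r\otimes\pi'(a_2))\xi_r&\approx\xi_r&&(1\leq r\leq q),\\
(\beta(b_j)\otimes\pi'(b_j))\xi_0&\approx\xi_0&&(j=1,2).
\end{align*}
The first two lines imply that $(t_r\otimes\pi'(a_1^{-r}a_2a_1^r))\xi_0\approx\xi_0$ for $1\leq r\leq q$. By Proposition \ref{core}, the component of $\xi_0$ in $\ell^2_0(G)\otimes\cH'$ is $\approx0$. By the first line, the same holds for every $\xi_r$. Thus $\xi\approx\xi'$, where
$$\xi'(r,y,x)=|G|^{-1/2}\eta(r,y)$$
for some function $\eta:R\times Y\rightarrow\cH$. Put $\eta_r=\eta(r,\cdot)\in\cH'$.

The almost invariance of $\xi'$ under $a_2$ says that $(\psi\otimes1)\xi'\approx(\alpha_0\otimes\pi(a_2))^{-1}\xi'$. The right side does not depend on $x$. The left side equals $|G|^{-1/2}(\varphi\otimes1)\eta$ for $x\in T$, and $|G|^{-1/2}\eta$ for $x\notin T$. Both $T$ and its complement have density at least $\frac13$, so $(\varphi\otimes1)\eta\approx\eta$. Explicitly,
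\begin{equation}\label{mix}
\eta_{q+3}\approx\eta_0\qquad\text{and}\qquad(w_i\otimes1)\eta_{q+i}\approx\eta_{q+i}\quad(i=1,2).
\end{equation}
We also have $\pi'(a_1)\eta_r\approx\eta_{r+1}$ for all $r\in R$. Taking $r=q+3$ and using \eqref{mix}, we get $\pi'(a_1)\eta_0\approx\eta_0$. Hence $\eta_r\approx\eta_0$ for all $r$. By \eqref{mix} again, $(w_i\otimes1)\eta_0\approx\eta_0$ for $i=1,2$. Theorem \ref{exp}(2) now shows that $\eta_0\approx\eta'$ for a constant function $\eta':Y\rightarrow\cH$. Altogether, $\xi\approx\xi''$ for a constant function $\xi'':X\rightarrow\cH$. Since $\xi$ is orthogonal to $\xi''$, we conclude that $\xi\approx0$.
\hfill$\square$

It remains to prove that the rate is optimal. We record that (a), applied to the component of a vector in $\ell^2_0(X_n)\otimes\cH$, gives
\begin{equation}\label{gap}
\kappa^2\big(1-\|P\xi\|^2\big)\leq\max_{s\in S}\|(\sigma_n(s)\otimes\pi(s))\xi-\xi\|^2
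\end{equation}
for every unit vector $\xi\in\ell^2(X_n)\otimes\cH$. From now on, $P$ denotes the projection onto the vectors which are constant in the first variable.

\begin{lemma}\label{entropy}
Let $X$ be a finite set with $|X|\geq2$, and let $\sigma:S\rightarrow\Sym(X)$ be a map. Let $\varepsilon>0$ satisfy $\dH(\sigma(a_i)\sigma(b_j),\sigma(b_j)\sigma(a_i))\leq\varepsilon$ for all $i,j$, and assume that $\lambda=\varepsilon\log|X|\leq1$. Then there are a permutation representation $\pi$ of $\Gamma$ on $\ell^2(X^3)$ and a unit vector $\xi\in\ell^2(X)\otimes\ell^2(X^3)$ such that $\|P\xi\|^2=1/|X|$ and
$$\max_{s\in S}\|(\sigma(s)\otimes\pi(s))\xi-\xi\|^2\leq4\sqrt{m+1}\,\lambda^{1/4}.$$
\end{lemma}

{\it Proof.} Let $\iota=|X|^{-1/2}\sum_x\delta_x\otimes\delta_x\in\ell^2(X^2)$. Put $A_0=1$ and $A_i=\sigma(a_i)\otimes1$ for $1\leq i\leq m$. Define density matrices on $\ell^2(X^2)$ by letting $\varrho_0$ be the projection onto $\mathbb C\iota$ and
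$$\varrho_{l+1}=\frac1{m+1}\sum_{i=0}^mA_i\varrho_lA_i^*.$$
Their von Neumann entropies $\mathrm S(\varrho_l)$ lie in $[0,2\log|X|]$. Let $N=\lceil\sqrt{\log|X|/\varepsilon}\,\rceil$. There is $0\leq l<N$ with $\mathrm S(\varrho_{l+1})-\mathrm S(\varrho_l)\leq2\log|X|/N\leq2\sqrt\lambda$, and then $l\varepsilon\leq\sqrt\lambda$.

This entropy increment is the average over $i$ of the relative entropies $\mathrm D(A_i\varrho_lA_i^*\,\|\,\varrho_{l+1})$. By Pinsker's inequality $\mathrm D(\varrho\,\|\,\varrho')\geq\frac12\|\varrho-\varrho'\|_1^2$ (see \cite{OP93}), we get $\|A_i\varrho_lA_i^*-\varrho_{l+1}\|_1\leq2\sqrt{m+1}\,\lambda^{1/4}$ for $0\leq i\leq m$. Put $\xi=\varrho_l^{1/2}$. The Powers--St{\o}rmer inequality gives
\begin{equation}\label{ea}
\|A_i\xi A_i^*-\xi\|_{\mathrm{HS}}^2\leq\|A_i\varrho_lA_i^*-\varrho_l\|_1\leq4\sqrt{m+1}\,\lambda^{1/4}.
\end{equation}
Next, $\varrho_l$ is a convex combination of the projections onto the vectors $(w\otimes1)\iota$, where $w$ is a product of at most $l$ of the permutations $\sigma(a_i)$. For $b=\sigma(b_j)$, the unitary $b\otimes b$ sends such a vector to $(bwb^{-1}\otimes1)\iota$. The squared distance between the two vectors is $2\dH(bwb^{-1},w)\leq2l\varepsilon$. Hence
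\begin{equation}\label{eb}
\|(b\otimes b)\xi-\xi\|_{\mathrm{HS}}^2\leq2\sqrt\lambda.
\end{equation}

View the matrix $\xi$ as a function of $(x_1,x_2,x_3,x_4)\in X^4$, where $(x_1,x_2)$ is the row index. Let $a_i$ act on $(x_2,x_3,x_4)$ by applying $\sigma(a_i)$ to $x_3$, and let $b_j$ act by applying $\sigma(b_j)$ to $x_2$. This is a genuine action of $\Gamma$, and \eqref{ea} and \eqref{eb} are the required estimates. Finally, the partial trace of $\varrho_l$ over the second factor is $1/|X|$ times the identity, so $\|P\xi\|^2=1/|X|$.
\hfill$\blacksquare$

Suppose that $\sigma_n$ satisfies (a) and $|X_n|\geq2$. Let $\varepsilon>0$ be any upper bound for the maximum in (b), and put $\lambda=\varepsilon\log|X_n|$. If $\lambda\leq1$, then Lemma \ref{entropy} and \eqref{gap} give $\kappa^2/2\leq4\sqrt{m+1}\,\lambda^{1/4}$, that is, $\lambda\geq c$. If $\lambda>1$, then $\lambda\geq c$ because $\kappa\leq2$. This completes the proof of Theorem \ref{main}.
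\hfill$\blacksquare$

\medskip
{\it Proof of Corollary \ref{cor}.} (1) Let $\xi=|X_n|^{-1/2}\sum_x\delta_x\otimes\delta_{\theta(x)}\in\ell^2(X_n)\otimes\ell^2(Y)$. Then $\|P\xi\|^2=\sum_y(|\theta^{-1}(\{y\})|/|X_n|)^2\leq\mathrm f(\theta)$. Moreover,
\begin{equation}\label{coef}
\langle(t\otimes\tau(g))\xi,\xi\rangle=1-\dH(\theta\circ t,\tau(g)\circ\theta),\quad\text{for all $t\in\Sym(X_n)$ and $g\in\Gamma$.}
\end{equation}
So (1) follows from \eqref{gap}.

(2) Let $U_s=\sigma_n(s)\otimes\tau(s)$, and let $A$ be the average of $(2+U_s+U_s^*)/4$ over $s\in S$. Then $A\geq0$, $A$ commutes with $P$, and $A\leq1-\kappa^2/(4|S|)$ on the kernel of $P$, by (a). Choose $l$ with $(1-\kappa^2/(4|S|))^l\leq\varepsilon/2$. Then $\langle A^l\xi,\xi\rangle\leq\mathrm f(\theta)+\varepsilon/2$. The operator $A^l$ is a convex combination of products of at most $l$ of the unitaries $U_s^{\pm1}$, so one such product $t\otimes\tau(g)$ satisfies the same bound. Here $g$ lies in the ball $F$ of radius $l$. For large $n$ we have $\dH(t,\sigma_n(g))\leq\varepsilon/2$ for all of these products, and \eqref{coef} gives (2).

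(3) Let $\pi$ be the Koopman representation on $L^2(Y)$, and let $\xi=\sum_x\delta_x\otimes1_{\theta^{-1}(\{x\})}$. Then $\|P\xi\|^2=1/|X_n|\leq\frac12$ and
$$\|(\sigma_n(s)\otimes\pi(s))\xi-\xi\|^2=2\mu(\{y\mid\theta(sy)\neq\sigma_n(s)\theta(y)\}).$$
Now apply \eqref{gap}.

(4) Let $\tau_n:\Gamma\rightarrow\Sym(Y_n)$ be the homomorphisms, and let $\theta_n:X_n\rightarrow Z_n$ and $\theta_n':Y_n\rightarrow Z_n$ be the covering maps. The uniform measure on $\{(x,y)\mid\theta_n(x)=\theta_n'(y)\}$ has uniform marginals. Hence the normalized indicator function $\xi_n$ of this set satisfies $\|(\sigma_n(s)\otimes\tau_n(s))\xi_n-\xi_n\|\rightarrow0$ for $s\in S$. As $\|P\xi_n\|^2=1/|Z_n|$, inequality \eqref{gap} forces $|Z_n|=1$ for large $n$.
\hfill$\blacksquare$

\section{The local lifting property}\label{5}

A unital C$^*$-algebra has the LLP if every u.c.p.\ map from it to a quotient $\mathcal A/\mathcal J$ of a unital C$^*$-algebra lifts to a u.c.p.\ map into $\mathcal A$ on each finite dimensional operator subsystem. The LLP of full group C$^*$-algebras passes to subgroups, and the LLP is preserved under tensoring with nuclear C$^*$-algebras (see \cite{BO08,Oz04}). Hence the second assertion of Theorem \ref{llp} follows from the first. Earlier obstructions to the LLP, based on relative property (T), can be found in \cite{ISW20}.

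We fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and write $\prod_{\mathcal U}$ for tracial ultraproducts. We need two known facts.
\begin{enumerate}[label=(\roman*)]
\item \cite{GL09} For every countable non-amenable group $\Lambda$, there is an essentially free measure preserving action of $\mathbb F_2$ on $[0,1]^\Lambda$ whose orbits lie in those of the Bernoulli shift.
\item \cite{EL10,Pa11} Every essentially free probability measure preserving action $\mathbb F_2\curvearrowright Z$ is sofic. That is, there are finite $\mathbb F_2$-sets $Z_n$ and a trace preserving embedding of $L^\infty(Z)\rtimes\mathbb F_2$ into $\prod_{\mathcal U}\mathbb B(\ell^2(Z_n))$ which sends $L^\infty(Z)$ into $\prod_{\mathcal U}\ell^\infty(Z_n)$, and each canonical unitary $u_g$ to the sequence of permutations given by $g$.
\end{enumerate}

{\it Proof of Theorem \ref{llp}.} Let $\Gamma_1,\Gamma_2<\Gamma$ be commuting non-amenable subgroups, which we may take to be countable. Put $\Delta=\mathbb F_2\times\mathbb F_2$, and let $(\sigma_n)$, $S$, $\kappa$ be given by Theorem \ref{main} for $\Delta$.

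The quotient of $\Gamma_i$ by its center is non-amenable. By (i), there are a free action $\mathbb F_2\curvearrowright(Z_i,\mu_i)$ and a cocycle into this quotient which is almost everywhere non-trivial at each $g\neq e$. Lifting its values on the two free generators, we get a cocycle $c_i:\mathbb F_2\times Z_i\rightarrow\Gamma_i$ such that $c_i(g,z)$ is not central in $\Gamma_i$ for $g\neq e$ and almost every $z$. Let $\Delta$ act on $(Z,\mu)=(Z_1\times Z_2,\mu_1\times\mu_2)$. Then
$$c((g_1,g_2),(z_1,z_2))=c_1(g_1,z_1)c_2(g_2,z_2)$$
defines a cocycle $c:\Delta\times Z\rightarrow\Gamma$. Since $\Gamma_1\cap\Gamma_2$ is central in both groups, $c(g,z)\neq e$ for $g\neq e$ and almost every $z$. Thus $g\mapsto c(g,z)$ is one-to-one for almost every $z$.

Let $\mathcal N=L^\infty(Z)\rtimes\Delta$, and let $p(g,\gamma)$ be the indicator function of $\{z\mid c(g,z)=\gamma\}$. For $\gamma\in\Gamma$, put
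$$\Phi(\gamma)=\sum_{g\in\Delta}u_gp(g,\gamma),\qquad e(\gamma)=\sum_{g\in\Delta}p(g,\gamma).$$
For fixed $\gamma$, the projections $p(g,\gamma)$ are pairwise orthogonal, and so are the projections $u_gp(g,\gamma)u_g^*=p(g^{-1},\gamma^{-1})$. Hence $\Phi(\gamma)\in\mathcal N$ is a partial isometry.

\begin{claim}\label{c3}
The map $\Phi$ extends to a u.c.p.\ map $C^*(\Gamma)\rightarrow\mathcal N$.
\end{claim}

{\it Proof of Claim \ref{c3}.} The cocycle identity gives $\Phi(e)=1$, $\Phi(\gamma)^*=\Phi(\gamma^{-1})$ and $\Phi(\gamma')\Phi(\gamma)=\Phi(\gamma'\gamma)e(\gamma)$. Let $F\subset\Gamma$ be finite, and consider the self-adjoint matrix $A=(\Phi(\gamma'\gamma^{-1}))_{\gamma',\gamma\in F}$. Then $A^2=AD$, where $D$ is the diagonal matrix with entries $\sum_{\gamma'\in F}e(\gamma'\gamma^{-1})\geq1$. Taking adjoints shows that $A$ commutes with $D$. Hence $A=D^{-1/2}A^2D^{-1/2}\geq0$. Thus $\Phi$ is a unital positive definite function, which proves the claim.
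\hfill$\square$

Apply (ii) to $Z_1$ and $Z_2$. We obtain finite $\Delta$-sets $Z_n=Z_{1,n}\times Z_{2,n}$ and an embedding $j_0:\mathcal N\rightarrow\prod_{\mathcal U}\mathbb B(\ell^2(Z_n))$. For $f\in L^\infty(Z)$ and $g\in\Delta$, set $j(fu_g)=(\sigma_n(g))_n\otimes j_0(fu_g)$. This is a trace preserving $*$-homomorphism on the algebraic crossed product, so it extends to an embedding
$$j:\mathcal N\rightarrow\textstyle\prod_{\mathcal U}\mathbb B(\ell^2(X_n\times Z_n)).$$
The unitary $j(u_s)$ is represented by the permutations $U_{s,n}(x,z)=(\sigma_n(s)x,sz)$.

Fix $\varepsilon>0$, and choose a finite set $F\subset\Gamma$ with $\mu(\{z\mid c(s,z)\in F\})>1-\varepsilon$ for all $s\in S$. For each free generator $s$ of the $i$-th factor of $\Delta$, choose maps $Z_{i,n}\rightarrow\Gamma_i$ whose level sets at $\gamma\in F$ represent the projections $j_0(p(s,\gamma))$. Since $\mathbb F_2$ is free, these maps extend to cocycles $\mathbb F_2\times Z_{i,n}\rightarrow\Gamma_i$. Let $c_n:\Delta\times Z_n\rightarrow\Gamma$ be their product. It is a cocycle because $\Gamma_1$ and $\Gamma_2$ commute.

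Assume that $C^*(\Gamma)$ has the LLP. By Arveson's extension theorem, there are then u.c.p.\ maps $\phi_n:C^*(\Gamma)\rightarrow\mathbb B(\ell^2(X_n\times Z_n))$ such that $(\phi_n(\gamma))_n$ represents $j(\Phi(\gamma))$ for all $\gamma\in F$. By Stinespring's theorem, $\phi_n=V_n^*\Pi_n(\cdot)V_n$ for a unitary representation $\Pi_n$ of $\Gamma$ on a Hilbert space $\cH_n$ and an isometry $V_n$. Define a representation $\pi_n$ of $\Delta$ on $\ell^2(Z_n)\otimes\cH_n$ and a unit vector $\xi_n$ by
$$\pi_n(g)(\delta_z\otimes\zeta)=\delta_{gz}\otimes\Pi_n(c_n(g,z))\zeta,\qquad\xi_n=|X_n\times Z_n|^{-1/2}\sum_{x,z}\delta_x\otimes\delta_z\otimes V_n\delta_{(x,z)}.$$
Since $V_n$ is an isometry, $\|P\xi_n\|^2=1/|X_n|\leq\frac12$. For $s\in S$, we have
$$\langle(\sigma_n(s)\otimes\pi_n(s))\xi_n,\xi_n\rangle=\frac1{|X_n\times Z_n|}\sum_{x,z}\langle U_{s,n}^*\phi_n(c_n(s,z))\delta_{(x,z)},\delta_{(x,z)}\rangle.$$
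Along $\mathcal U$, the contribution of the terms with $c_n(s,z)\in F$ tends to
$$\sum_{\gamma\in F}\mathrm{tr}\big(u_s^*\Phi(\gamma)p(s,\gamma)\big)=\sum_{\gamma\in F}\mathrm{tr}(p(s,\gamma))>1-\varepsilon.$$
The other terms have modulus at most $1$, and their proportion tends to a limit less than $\varepsilon$. Therefore $\lim_{\mathcal U}\|(\sigma_n(s)\otimes\pi_n(s))\xi_n-\xi_n\|^2\leq4\varepsilon$ for all $s\in S$. By \eqref{gap}, we get $\kappa^2/2\leq4\varepsilon$. As $\varepsilon$ is arbitrary, this is a contradiction.
\hfill$\blacksquare$

\begin{remark}\label{rank}
The last paragraph of the proof, with $Z_n$ a point and $c_n(g,\cdot)=g$, applies to any asymptotic homomorphism of $\mathbb F_m\times\mathbb F_k$ satisfying (a) with $|X_n|\geq2$. It shows that $C^*(\mathbb F_m\times\mathbb F_k)$ then fails the LLP. Since $C^*(\mathbb F_m\times\mathbb Z)$ has the LLP, Theorem \ref{main} is false if $m=1$ or $k=1$.
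\end{remark}

\end{document}
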